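\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Of}{{\Omega_f}}
\newcommand{\Ob}{{\Omega_b}}
\newcommand{\Qu}{\mathcal Q_U}
\newcommand{\Qb}{\mathcal Q_B}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\bu}{\vect u}
\newcommand{\bv}{\vect v}
\newcommand{\bw}{\vect w}
\newcommand{\ba}{\vect a}
\newcommand{\bb}{\vect b}
\newcommand{\bc}{\vect c}
\newcommand{\bn}{\vect n}
\newcommand{\ub}{\overline{\vect u}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the membrane limit\\ for nematic elastomer foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

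\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $\Gamma$-convergence theorem of Cesana and Le\'on Baldelli for an elastic film bonded to a rigid substrate by a thin nematic elastomer. The theorem says that the order tensor models of Frank and of De Gennes lead to the same membrane on an active foundation. We write the relaxing microstructure as a closed formula, prepare it once on the unit cube, and copy it on a grid of small boxes. The recovery sequence then needs no gluing and no estimate of director transition layers. The only assumption on the rescaled curvature length is that it tends to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

A nematic elastomer is a rubber whose chains carry rod-like molecules. The material elongates along the rods, and the rods turn when it is strained. Fine mixtures of differently oriented domains can therefore accommodate a whole range of strains at almost no cost. Bladon, Terentjev and Warner \cite{BTW} proposed an energy with this property, and DeSimone and Dolzmann \cite{DD} computed its relaxation. In the geometrically linear theory of \cite{CD}, Cesana \cite{C10,C11} showed that mixtures of perfectly ordered (uniaxial) states reproduce every biaxial state.

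A soft elastic layer between a stiff film and a rigid substrate acts, for vanishing thickness, as a linear foundation \cite{LB,BH}. Cesana and Le\'on Baldelli \cite{CL} found the corresponding limit for a nematic layer. There the foundation stores no energy as long as its shear is an admissible biaxial tensor, even when the molecules are constrained to be perfectly ordered. Their sequel \cite{CL2} builds on that analysis to treat other scalings and electric actuation. We know of no other proof of the result of \cite{CL}.

Most of that proof concerns the uniaxial recovery sequence. A polyhedral pattern, defined in two separate cases, is placed in each grain of a piecewise constant target. It is cut off near the grain boundaries, and its director is mollified through a stereographic projection. The errors in the resulting layers are then balanced against each other and against the thickness.

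The purpose of this note is to prove the same theorem with much less work. We use three observations.
\begin{itemize}
\item Two nested sawtooth functions give the microstructure in all cases at once. Its verification is the expansion of a square, see \eqref{eq:laminate}.
\item All smoothing can be done on the unit cube, before the thickness enters, by the density of $C_c^\infty$ in $L^2$. Finitely many such cells suffice, by compactness. Since the curvature coefficient vanishes in the limit, the size of their gradients is irrelevant.
\item The uniaxial energy dominates the biaxial one, and both layers reduce to the same quadratic form. One lower bound and one recovery sequence therefore settle both models.
\end{itemize}
The microstructure itself is not new. Formula \eqref{eq:ansatz} is a closed form of the four-phase pattern of \cite{C11}, which is reproduced in the appendix of \cite{CL}. Filling a domain with copies of a cell that vanishes on its boundary is a standard device in relaxation and homogenisation \cite{Da,Mu}. The lower bound and the transverse corrector follow the scheme of \cite{BH,LB,CL}. We use no result of these papers. Beyond textbook facts on Sobolev spaces we need only Korn's inequality, which is stated in the Appendix.

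The note is organised as follows. Section~\ref{sec:model} sets up the rescaled problem and Section~\ref{sec:result} states the theorem. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:discussion} comments on its scope.

\subsection{The energy functional}

Fix Lam\'e coefficients $\lambda,\mu>0$ and set, for symmetric $3\times3$ matrices $K$,
\[
W(K):=|K|^2+\frac{\lambda}{2\mu}(\tr K)^2 .
\]
Up to constant factors, the film stores the energy $W(K)$ at strain $K$. The nematic layer stores $W(K-Q)$, where the traceless order tensor $Q$ acts as a pre-strain, together with a small multiple of $|\nabla Q|^2$.

\subsection{Notation and preliminaries}

We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and $\nabla_\e=(\e\nabla',\partial_3)$. The parameter $\e\in(0,1]$ runs along a sequence tending to $0$, and constants $C$ do not depend on it. Greek indices take the values $1,2$. They are summed in $K_{\alpha\alpha}$, $|K_{\alpha\beta}|^2$ and $|K_{\alpha3}|^2$. The standard basis is $\vect i_1,\vect i_2,\vect i_3$, and $J:=\vect i_3\otimes\vect i_3$. We write $\ba\odot\bb=\frac12(\ba\otimes\bb+\bb\otimes\ba)$ and $e(\bv)=\frac12(\nabla\bv+\nabla\bv^T)$. The space $H^{-1}(\omega)$ is the dual of $H^1_0(\omega)$, so the $H^{-1}$ norms of $g$ and of $\partial_\alpha g$ are at most $\|g\|_{L^2(\omega)}$.

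\section{Modelling the problem}\label{sec:model}

\subsection{The order tensors}

The uniaxial (Frank) and biaxial (De Gennes) tensors form the sets
\[
\Qu:=\{\bn\otimes\bn-\tfrac13I:\ |\bn|=1\},\qquad
\Qb:=\{Q=Q^T:\ \tr Q=0,\ Q+\tfrac13I\geq0\}.
\]
The set $\Qb$ is compact and convex, and it contains $\Qu$. Spherical coordinates give a smooth, Lipschitz map of $\R^2$ onto $\Qu$:
\[
\Pi(\vartheta):=\vect\nu(\vartheta)\otimes\vect\nu(\vartheta)-\tfrac13I,\qquad
\vect\nu(\vartheta):=(\cos\vartheta_1\cos\vartheta_2,\ \cos\vartheta_1\sin\vartheta_2,\ \sin\vartheta_1).
\]

\subsection{The rescaled configuration}

We start from the rescaled functionals derived in \cite[Section 2]{CL}. Let $\omega\subset\R^2$ be open and bounded, with Lipschitz boundary. The film is $\Of=\omega\times(0,1)$, the nematic layer is $\Ob=\omega\times(-1,0)$, and $\Omega=\omega\times(-1,1)$. Displacements belong to
\[
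\mathcal V:=\{\bu\in H^1(\Omega,\R^3):\ \bu(\cdot,-1)=0\}.
\]
The rescaled strains are the symmetric matrices with entries
\begin{align*}
\hat\kappa^\e_{\alpha\beta}(\bu)&=e_{\alpha\beta}(\bu),&
\hat\kappa^\e_{\alpha3}(\bu)&=\e^{-1}e_{\alpha3}(\bu),&
\hat\kappa^\e_{33}(\bu)&=\e^{-2}\partial_3u_3&&\text{in }\Of,\\
\kappa^\e_{\alpha\beta}(\bu)&=\e\,e_{\alpha\beta}(\bu),&
\kappa^\e_{\alpha3}(\bu)&=\tfrac12(\e^{-1}\partial_\alpha u_3+\partial_3u_\alpha),&
\kappa^\e_{33}(\bu)&=\e^{-2}\partial_3u_3&&\text{in }\Ob.
\end{align*}
Given a curvature length $\delta_\e\geq0$, the energy of a displacement and an order tensor field is
\[
I_\e(\bu,Q):=\frac12\int_\Of W(\hat\kappa^\e(\bu))\,dx
+\frac12\int_\Ob\Bigl\{W(\kappa^\e(\bu)-Q)+\delta_\e^2|\nabla_\e Q|^2\Bigr\}dx .
\]
This is the energy of \cite{CL}, because $\tr Q=0$. For $X\in\{U,B\}$ we put
\[
E_{X,\e}(\bu):=\inf\{I_\e(\bu,Q):\ Q\in H^1(\Ob,\mathcal Q_X)\}\quad\text{if }\bu\in\mathcal V,
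\]
and $E_{X,\e}:=+\infty$ elsewhere in $L^2(\Omega,\R^3)$. Since $\Qu\subset\Qb$,
\begin{equation}\label{eq:order}
E_{B,\e}\leq E_{U,\e}.
\end{equation}

\section{The membrane regime}\label{sec:result}

\subsection{Statement of the main result}

Convergence is measured in the film only. Accordingly, let $\mathcal V_0$ be the set of $\bu\in L^2(\Omega,\R^3)$ that equal $(\ub(x'),0)$ in $\Of$ for some $\ub\in H^1(\omega,\R^2)$. For such $\bu$ put
\[
A(\ub):=(\ub,0)\odot\vect i_3,\qquad \bu^\sharp:=\min\{1,x_3+1\}\,(\ub,0).
\]
Let $\dist_{\mu,\lambda}$ be the distance induced on symmetric matrices by the Hilbert norm
\[
\|K\|^2_{\mu,\lambda}:=|K_{\alpha\beta}|^2+2|K_{\alpha3}|^2+\frac{\lambda}{\lambda+2\mu}K_{33}^2 .
\]
The limit energy is
\[
E_0(\bu):=\frac12\int_\omega\Bigl\{\frac{\lambda}{\lambda+2\mu}\,e_{\alpha\alpha}(\ub)^2+|e_{\alpha\beta}(\ub)|^2+\dist^2_{\mu,\lambda}(A(\ub),\Qb)\Bigr\}dx'\quad\text{if }\bu\in\mathcal V_0,
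\]
and $E_0:=+\infty$ elsewhere. The following statement contains both the biaxial and the uniaxial theorem of \cite{CL} (Theorems 4.2 and 4.5 of the arXiv version).

\begin{theorem}\label{thm:main}
Let $\delta_\e\to0$ and $X\in\{U,B\}$. Then $E_{X,\e}$ $\Gamma$-converges to $E_0$ in the strong topology of $L^2(\Of,\R^3)$. Every $\bu\in\mathcal V_0$ has a recovery sequence that converges to $\bu^\sharp$ in $L^2(\Omega,\R^3)$. Moreover:
\begin{itemize}
\item[i)] $E_0$ has a minimiser, and $\inf E_{X,\e}\to\min E_0$;
\item[ii)] if $E_{X,\e}(\bu^\e)-\inf E_{X,\e}\to0$, then a subsequence of $(\bu^\e)$ converges in $L^2(\Of,\R^3)$ to $\bu^\sharp$, for some minimiser $\bu$ of $E_0$.
\end{itemize}
\end{theorem}

\subsection{The reduced density}

Minimising $W$ over the transverse entry gives the convex quadratic form
\begin{equation}\label{eq:W0}
W_0(K):=\min_{t\in\R}W(K+tJ)=|K_{\alpha\beta}|^2+2|K_{\alpha3}|^2+\frac{\lambda}{\lambda+2\mu}(K_{\alpha\alpha})^2 .
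\end{equation}
The minimum is attained at $t=\tau(K):=-K_{33}-\frac{\lambda}{\lambda+2\mu}K_{\alpha\alpha}$. Note that $W_0\leq W$ and that $W_0$ does not depend on $K_{33}$. If $\tr K=0$, then $W_0(K)=\|K\|^2_{\mu,\lambda}$. Since $A(\ub)-Q$ is traceless, for $\bu\in\mathcal V_0$ we have
\begin{equation}\label{eq:E0}
E_0(\bu)=\frac12\int_\Of W_0(e(\bu))\,dx+\frac12\int_\omega\min_{Q\in\Qb}W_0(A(\ub)-Q)\,dx' .
\end{equation}

\section{Proof of the theorem}\label{sec:proof}

\subsection{Compactness}

All the estimates we need come from integrating upwards from the substrate.

\begin{lemma}\label{lem:compact}
Let $\bu\in\mathcal V$ and $N:=\|\hat\kappa^\e(\bu)\|_{L^2(\Of)}+\|\kappa^\e(\bu)\|_{L^2(\Ob)}$. Then $N^2\leq C(1+E_{B,\e}(\bu))$, and
\begin{align}
\|u_3(\cdot,t)\|_{L^2(\omega)}&\leq\e^2N&&\text{for }-1\leq t\leq1,\label{eq:a}\\
\Bigl\|u_\alpha(\cdot,t)-2\int_{-1}^t\kappa^\e_{\alpha3}(\bu)\,dx_3\Bigr\|_{H^{-1}(\omega)}&\leq\e N&&\text{for }-1\leq t\leq0,\label{eq:b}\\
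\|\bu\|_{H^1(\Of)}+\sup_{-1\leq t\leq0}\|\bu(\cdot,t)\|_{H^{-1}(\omega)}&\leq CN.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
The bound on $N$ holds because $W(K)\geq|K|^2$ and $\Qb$ is bounded. Integrating $\partial_3u_3$ from $-1$ to $t$ gives \eqref{eq:a}. By the definition of $\kappa^\e_{\alpha3}$, the function in \eqref{eq:b} equals $-\e^{-1}\partial_\alpha\int_{-1}^tu_3\,dx_3$, so \eqref{eq:b} follows from \eqref{eq:a}. These two estimates bound the supremum in \eqref{eq:c}. Finally, $\|e(\bu)\|_{L^2(\Of)}\leq N$, and Korn's inequality \eqref{eq:korn} bounds $\|\bu\|_{H^1(\Of)}$.
\end{proof}

\subsection{The biaxial model: lower bound}

\begin{lemma}\label{lem:lower}
If $\bu^\e\to\bu$ in $L^2(\Of,\R^3)$, then $\liminf_{\e\to0}E_{B,\e}(\bu^\e)\geq E_0(\bu)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $E_{B,\e}(\bu^\e)$ has a finite limit. Choose $Q^\e\in H^1(\Ob,\Qb)$ with $I_\e(\bu^\e,Q^\e)\leq E_{B,\e}(\bu^\e)+\e$. By Lemma~\ref{lem:compact} the rescaled strains are bounded in $L^2$, we have $\bu^\e\wto\bu$ in $H^1(\Of)$, and $u_3=0$ in $\Of$. Moreover $e_{\alpha3}(\bu^\e)=\e\hat\kappa^\e_{\alpha3}(\bu^\e)\to0$, so $\partial_3u_\alpha=0$ in $\Of$. Hence $\bu\in\mathcal V_0$.

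Let $\langle\cdot\rangle$ denote the average over $x_3\in(-1,0)$. Along a further subsequence, $\langle\kappa^\e(\bu^\e)\rangle\wto K$ and $\langle Q^\e\rangle\wto\overline Q$ in $L^2(\omega)$. As $\Qb$ is closed and convex, $\overline Q\in\Qb$ a.e. By \eqref{eq:c}, $\langle\bu^\e\rangle$ is bounded in $H^{-1}(\omega)$. Thus $\langle\kappa^\e_{\alpha\beta}(\bu^\e)\rangle=\e\,e_{\alpha\beta}(\langle\bu^\e\rangle)\to0$ in distributions, and $K_{\alpha\beta}=0$. By \eqref{eq:b} at $t=0$ and the weak continuity of the trace, $2K_{\alpha3}=\overline u_\alpha$. So $K$ and $A(\ub)$ differ only in the entry that $W_0$ ignores.

In the film, $W(\hat\kappa^\e(\bu^\e))\geq W_0(\hat\kappa^\e(\bu^\e))\geq W_0(e(\bu^\e))$, since $\e\leq1$. In the nematic layer we drop the curvature term and use $W\geq W_0$ and Jensen's inequality. This gives
\[
2I_\e(\bu^\e,Q^\e)\geq\int_\Of W_0(e(\bu^\e))\,dx+\int_\omega W_0\bigl(\langle\kappa^\e(\bu^\e)\rangle-\langle Q^\e\rangle\bigr)\,dx' .
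\]
By convexity, the lower limit of the right-hand side is at least $\int_\Of W_0(e(\bu))\,dx+\int_\omega W_0(A(\ub)-\overline Q)\,dx'$. By \eqref{eq:E0}, this is at least $2E_0(\bu)$.
\end{proof}

\subsection{The uniaxial model: upper bound}

We first treat a constant biaxial tensor on the unit cube $Y=(0,1)^3$.

\begin{lemma}[Cell]\label{lem:cell}
For every $Q\in\Qb$ and $\eta>0$ there are a Lipschitz map $\bw:\overline Y\to\R^3$ vanishing on $\partial Y$ and a map $\psi\in C_c^\infty(Y,\R^2)$ such that
\begin{equation}\label{eq:cell}
\|Q+e(\bw)-\Pi(\psi)\|_{L^2(Y)}<\eta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The microstructure.} By the spectral theorem,
\[
Q+\tfrac13I=\ba\otimes\ba+\bb\otimes\bb+\bc\otimes\bc
\]
with mutually orthogonal vectors satisfying $|\ba|^2+|\bb|^2+|\bc|^2=1$. We label them so that $\bb\neq0$. For $\sigma>0$ let $S(t):=\dist(t,\sigma\mathbb Z)$, and let $S'\in\{\pm1\}$ be its right derivative. Put
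\begin{equation}\label{eq:ansatz}
\varphi(y):=\bb\cdot y+S(\ba\cdot y),\qquad \vect z(y):=2S(\ba\cdot y)\,\bb+2S(\varphi(y))\,\bc ,
\end{equation}
and $s_1:=S'(\ba\cdot y)$, $s_2:=S'(\varphi(y))$. The function $\varphi$ is piecewise affine with gradient $s_1\ba+\bb\neq0$, so the chain rule applies to $S(\varphi)$ almost everywhere. The vector $\bn:=s_1\ba+\bb+s_2\bc$ has unit length. Expanding $\bn\otimes\bn$, we find
\begin{equation}\label{eq:laminate}
Q+e(\vect z)=Q+2s_1\,\ba\odot\bb+2s_2\,(s_1\ba+\bb)\odot\bc=\bn\otimes\bn-\tfrac13I\quad\text{a.e.}
\end{equation}
Since $\bn$ takes at most four values, the right-hand side equals $\Pi(\vartheta)$ for a simple function $\vartheta:Y\to\R^2$.

\emph{Step 2. Boundary values and smoothness.} With $d(y):=\dist(y,\partial Y)$, set
\[
\bw:=2\min\{S(\ba\cdot y),d\}\,\bb+2\min\{S(\varphi),d\}\,\bc .
\]
Both minima are $1$-Lipschitz, so $|\nabla\bw|\leq4$. Since $0\leq S\leq\sigma$, we have $\bw=0$ on $\partial Y$ and $\bw=\vect z$ on $\{d>\sigma\}$. Hence $Q+e(\bw)-\Pi(\vartheta)$ is bounded independently of $\sigma$ and vanishes outside a set of measure at most $6\sigma$. Fix $\sigma$ so that its $L^2$ norm is less than $\eta$. As $\Pi$ is Lipschitz, \eqref{eq:cell} holds for any $\psi\in C_c^\infty(Y,\R^2)$ close enough to $\vartheta$ in $L^2(Y)$.
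\end{proof}

All cells have the same boundary values, $\bw=0$ and $\Pi(\psi)=\Pi(0)$, so they can be placed side by side.

\begin{proposition}[Tiling]\label{prop:tiling}
For every $Q\in L^2(\Ob,\Qb)$ there are $\bw^\e\in H^1_0(\Ob,\R^3)$ and $Q^\e\in H^1(\Ob,\Qu)$ such that
\[
R_\e(\bw^\e,Q^\e):=\|\bw^\e\|+\|Q+\kappa^\e(\bw^\e)-Q^\e\|+\delta_\e\|\nabla_\e Q^\e\|\longrightarrow0,
\]
where all norms are those of $L^2(\Ob)$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. It suffices to show that $\limsup_{\e\to0}\inf R_\e\leq\eta|\omega|^{1/2}$. For a given pair $(\bw,\psi)$, the matrices satisfying \eqref{eq:cell} form an open set. Since $\Qb$ is compact, finitely many pairs from Lemma~\ref{lem:cell} serve for all its elements. Let $L$ bound $|\bw|$ and $|\nabla(\Pi\circ\psi)|$ for all these pairs.

Put $\ell:=\e+\delta_\e^{1/2}$, so that $\ell\to0$ and $\delta_\e/\ell\to0$. Divide $\R^3$ into a grid of boxes $D=\xi+(0,\e\ell)^2\times(0,\ell)$. For each box $D\subset\Ob$, let $Q_D\in\Qb$ be the mean of $Q$ over $D$, and pick one of our pairs $(\bw,\psi)$ that satisfies \eqref{eq:cell} for $Q_D$. On $D$ define
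\[
\bw^\e(x):=\ell\,(w_1,w_2,\e^2w_3)(y),\qquad Q^\e(x):=\Pi(\psi(y)),\qquad \widetilde Q^\e(x):=Q_D,
\qquad y:=\Bigl(\frac{x'-\xi'}{\e\ell},\frac{x_3-\xi_3}{\ell}\Bigr).
\]
In the rest of $\Ob$ put $\bw^\e:=0$ and $Q^\e=\widetilde Q^\e:=\Pi(0)$. Then $\bw^\e\in H^1_0(\Ob,\R^3)$ and $Q^\e\in H^1(\Ob,\Qu)$. On each box, the definition of the rescaled strain gives
\[
\kappa^\e(\bw^\e)(x)=e(\bw)(y),\qquad|\bw^\e|\leq L\ell,\qquad|\nabla_\e Q^\e|\leq L/\ell .
\]
Summing \eqref{eq:cell} over the boxes yields $\|\widetilde Q^\e+\kappa^\e(\bw^\e)-Q^\e\|\leq\eta|\omega|^{1/2}$. Hence
\[
R_\e(\bw^\e,Q^\e)\leq\|Q-\widetilde Q^\e\|+\bigl(\eta+L\ell+L\delta_\e/\ell\bigr)|\omega|^{1/2}.
\]
The diameter of the boxes tends to zero, so the uncovered part of $\Ob$ has vanishing measure and the box averages converge to $Q$ in $L^2$. Thus $\|Q-\widetilde Q^\e\|\to0$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:upper}
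For every $\bu\in\mathcal V_0$ there are $\bu^\e\in\mathcal V$ such that $\bu^\e\to\bu^\sharp$ in $L^2(\Omega,\R^3)$ and $\limsup_{\e\to0}E_{U,\e}(\bu^\e)\leq E_0(\bu)$.
\end{lemma}

\begin{proof}
Let $\overline Q(x')$ be the projection of $A(\ub(x'))$ onto $\Qb$ for the norm $\|\cdot\|_{\mu,\lambda}$. It is measurable because the projection is continuous. Put $K:=e(\bu)$ in $\Of$ and $K:=A(\ub)-\overline Q$ in $\Ob$, and let $h:=\tau(K)\in L^2(\Omega)$. By \eqref{eq:W0} and \eqref{eq:E0},
\[
E_0(\bu)=\frac12\int_\Omega W(K+hJ)\,dx .
\]
Choose $h^\e\in C_c^\infty(\Omega)$ converging to $h$ in $L^2(\Omega)$ so slowly that $\e\|\nabla h^\e\|_{L^2(\Omega)}\to0$, and set
\[
\bv^\e:=\bu^\sharp+\e^2\Bigl(\int_{-1}^{x_3}h^\e(x',t)\,dt\Bigr)\vect i_3\in\mathcal V .
\]
In both layers the second summand adds $h^\e$ to the $33$ entry of the rescaled strain, and $\frac\e2\int_{-1}^{x_3}\partial_\alpha h^\e\,dt\to0$ to its $\alpha3$ entries. Also $\hat\kappa^\e(\bu^\sharp)=e(\bu)$ and $\kappa^\e(\bu^\sharp)\to A(\ub)$. Therefore
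\[
\hat\kappa^\e(\bv^\e)\to K+hJ\ \text{ in }L^2(\Of),\qquad\kappa^\e(\bv^\e)-\overline Q\to K+hJ\ \text{ in }L^2(\Ob).
\]
Let $\bw^\e$ and $Q^\e$ be given by Proposition~\ref{prop:tiling} for $\overline Q$. Extend $\bw^\e$ by zero to the film and put $\bu^\e:=\bv^\e+\bw^\e\in\mathcal V$. Then $\bu^\e\to\bu^\sharp$ in $L^2(\Omega)$, the film strain is unchanged, and
\[
\kappa^\e(\bu^\e)-Q^\e=\bigl(\kappa^\e(\bv^\e)-\overline Q\bigr)+\bigl(\overline Q+\kappa^\e(\bw^\e)-Q^\e\bigr)\to K+hJ\quad\text{in }L^2(\Ob).
\]
The curvature term tends to zero, so $E_{U,\e}(\bu^\e)\leq I_\e(\bu^\e,Q^\e)\to E_0(\bu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:order}, Lemmas~\ref{lem:lower} and~\ref{lem:upper} apply to both models. Since $\bu^\sharp=\bu$ in $\Of$, they give the $\Gamma$-convergence and the stated recovery sequence.

Put $m_\e:=\inf E_{X,\e}$. By Lemma~\ref{lem:upper}, $\limsup m_\e\leq\inf E_0<\infty$. Let $E_{X,\e}(\bu^\e)-m_\e\to0$. By \eqref{eq:c} and Rellich's theorem, every subsequence of $(\bu^\e)$ has a further subsequence converging in $L^2(\Of,\R^3)$ to some $\bu$. Along it, Lemma~\ref{lem:lower} gives
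\[
E_0(\bu)\leq\liminf m_\e\leq\limsup m_\e\leq\inf E_0 .
\]
This proves i) and ii).
\end{proof}

\section{Discussion}\label{sec:discussion}

The recovery sequence of \cite{CL} is built under the ordering $\delta_\e\ll\e$. The proof above uses only $\delta_\e\to0$. It does not give a rate of convergence, since the constant $L$ is not tracked.

Statement ii) is written in \cite{CL} as convergence to the profile $\bu^\sharp$. It has to be read in the topology of the theorem, that of $L^2(\Of,\R^3)$, because it is false in the nematic layer. To see this, let $\bv:=\frac12\min\{x_3+1,-x_3\}\,\vect i_1$ in $\Ob$ and $\bv:=0$ in $\Of$. The field $Q:=\kappa^\e(\bv)=\pm\frac12\,\vect i_1\odot\vect i_3$ does not depend on $\e$ and has eigenvalues $0,\pm\frac14$, so it takes values in $\Qb$. Proposition~\ref{prop:tiling} then gives $E_{U,\e}(\bv+\bw^\e)\to0=\min E_0$. This almost minimising sequence vanishes in the film, so the associated profile is $\bu^\sharp=0$. Yet it converges to $\bv\neq0$ in $L^2(\Ob)$.

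Loads on the film can be added at no cost. The work $\int_\Of\vect f\cdot\bu\,dx$, with $\vect f\in L^2(\Of,\R^3)$, is continuous in the topology of the theorem. Lemma~\ref{lem:compact} gives $\|\bu\|^2_{H^1(\Of)}\leq C(1+E_{X,\e}(\bu))$, so the loaded energies remain equi-coercive. The proof of i) and ii) applies to them unchanged.

\section{Appendix}

Korn's inequality \cite[Chapter 6]{Ci} states that $\|\bv\|_{H^1(U)}\leq C(\|e(\bv)\|_{L^2(U)}+\|\bv\|_{L^2(U)})$ for every bounded Lipschitz domain $U\subset\R^3$ and every $\bv\in H^1(U,\R^3)$. It applies to each of the finitely many components of $\Of$. In Lemma~\ref{lem:compact} we used the variant
\begin{equation}\label{eq:korn}
\|\bv\|_{H^1(\Of)}\leq C\bigl(\|e(\bv)\|_{L^2(\Of)}+\|\bv(\cdot,0)\|_{H^{-1}(\omega)}\bigr),\qquad\bv\in H^1(\Of,\R^3),
\end{equation}
which follows by the usual contradiction argument. If it failed, there would be $\bv_k$ of unit $H^1$ norm for which the bracket tends to zero. By Rellich's theorem and Korn's inequality, a subsequence converges in $H^1(\Of)$ to some $\bv$ of unit norm, with $e(\bv)=0$ and $\bv(\cdot,0)=0$. On each component, $\bv$ is then an infinitesimal rigid motion that vanishes on an open piece of a plane. Hence $\bv=0$, a contradiction.

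\end{document}
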